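# A short proof that complete semi-Segal types are univalent higher categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capriotti and Kraus proved in homotopy type theory that complete semi-Segal $n$-types are equivalent to univalent $n$-categories for $n=0,1,2$. We give a shorter, self-contained proof. The unit coherences need only be checked in two test cases, and each test case has a unique solution for one of the unitors. Hence the type of coherent units is a retract of an evidently contractible type, which gives existence and uniqueness together. The pentagon enters through a single calculation.

## 1. Introduction

**Theorem** (Capriotti–Kraus [1, Theorem 6.2]). *For $n\in\{0,1,2\}$, the type of complete semi-Segal $n$-types is equivalent to the type of univalent $n$-categories.*

The main difficulty is the case $n=2$. A complete semi-Segal type has no specified identities, whereas a 2-category has identities, two unitors and triangle coherences. One must show that this extra structure forms a contractible type.

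### Previous results

The only full proof I know is the original one. After comparing semi-Segal types with semicategories, it treats units in four separate steps (numbers refer to the arXiv version of [1]):

1. It defines degeneracy structures and compares them with identity structures (4.5–4.10).
2. It derives two of the triangle coherences from the third by Kelly's diagram chase (4.3).
3. It proves that identity structures are unique (4.12).
4. It constructs degeneracies by filling inner and outer horns in dimensions 2, 3 and 4 (3.10, 5.4, 5.7–5.9).

Two other results bear directly on units. Kraus [6] showed that having an idempotent equivalence at each object is a proposition, which holds exactly when identities with unitors exist. This does not by itself identify the type of units *with triangle coherences*. Kock [5], following Saavedra [8], compared cancellable idempotents with coherent units in set-based monoidal categories, taking associativity to be strict for convenience. A proof built from these two would need uniqueness of idempotents, a construction of the triangle, Kelly's lemma, and a check that the two translations are inverse.

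Classical analogues in all dimensions are due to Harpaz [3] and Steimle [9]; see also Oldervoll [7]. They concern semisimplicial and simplicial objects, rather than the algebraic definition inside type theory.

### What is new

The statement is unchanged. What is new is that the four steps above are replaced by two short arguments.

- **Two test cases suffice** (Lemma 4). All three triangle coherences follow from the middle one, tested against one fixed arrow on each side. This is read off from the same calculation that identifies the Segal condition with the pentagon.
- **Units are a retract of a contractible type** (Proposition 5). Solving the test cases determines the unitors, so no separate uniqueness proof is needed.

We use no degeneracy structures, idempotents or naturality squares, and units are treated once for all three values of $n$.

Several ingredients are borrowed. The tetrahedron equation is that of the Duskin nerve [2]. Section 4 and Lemma 6 condense arguments of [1]. Obtaining an identity by dividing an invertible arrow by itself is used in [1, 3], and defining unitors by cancellation goes back to [5, 8]. The two simplices in Lemma 4 are simplicial forms of Kelly's diagrams [4]. We use one of them in both directions, so that it also constructs the middle triangle. No result of these papers is assumed.

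## 2. Definitions

We work in homotopy type theory with a univalent universe $\mathcal U$. Besides path algebra and the basic closure properties of $n$-types, we use these facts from [10]:

- Singletons $\sum_b(a=b)$ are contractible, and $\Pi$ distributes over $\Sigma$.
- A map is an equivalence iff its fibres are contractible, iff it has a left and a right inverse.
- Equivalences satisfy two-out-of-three, and $\mathrm{ap}$ of an equivalence is an equivalence.
- A fibrewise map is a fibrewise equivalence iff it is an equivalence on total spaces.

The definitions below are those of [1], with two evident misprints corrected: an edge index in the definition of neutrality, and two interchanged associators in the pentagon.

### Complete semi-Segal types

An *$m$-restricted semisimplicial type*, for $m\le4$, is a tuple $(A_0,\dots,A_m)$, where $A_0$ is a type and $A_k$ is a type family over boundaries of $k$-simplices. A *$k$-simplex* has one component
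$$x_S:A_{|S|-1}\big((x_R)_{\emptyset\ne R\subsetneq S}\big)$$
for each nonempty $S\subseteq\{0,\dots,k\}$. A *boundary* omits the top component. A *$\Lambda^k_j$-horn* also omits the component opposite the vertex $j$. A *filler* of a horn is a choice of the two missing components.

The *Segal condition at level $k$* says that every $\Lambda^k_1$-horn has a contractible type of fillers. An edge $e$ is *neutral* if the same is true of every $\Lambda^2_0$-horn with $x_{01}\equiv e$ and every $\Lambda^2_2$-horn with $x_{12}\equiv e$. *Completeness* says:
$$\text{for every } y, \text{ the type }\ \sum_x\sum_{e:A_1(x,y)}\mathrm{isNeutral}(e)\ \text{ is contractible.}\tag{C}$$

A *complete semi-Segal $n$-type* is an $(n+2)$-restricted semisimplicial type that satisfies (C) and the Segal conditions at levels $2,\dots,n+2$, and in which $A_1$ is a family of $(n-1)$-types.

### Univalent categories

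We write $gf$ for composition of arrows and $p\cdot q$ for concatenation of paths. Whiskering is written $g\triangleleft p:\equiv\mathrm{ap}_{g\circ-}(p)$ and $p\triangleright f:\equiv\mathrm{ap}_{-\circ f}(p)$.

An *$n$-semicategory* consists of a type of objects, $(n-1)$-types $\mathrm{Hom}(x,y)$, a composition operation, an associator $\alpha(f,g,h):h(gf)=(hg)f$, and a proof of the pentagon
$$(k\triangleleft\alpha(f,g,h))\cdot\alpha(f,hg,k)\cdot(\alpha(g,h,k)\triangleright f)=\alpha(gf,h,k)\cdot\alpha(f,g,kh).\tag{P}$$

The type $\mathrm{Unit}(y)$ of *units at $y$* consists of an arrow $u:y\to y$, paths $\lambda_f:uf=f$ for all $f$ into $y$, paths $\rho_g:gu=g$ for all $g$ out of $y$, and proofs of all well-typed instances of
$$\begin{aligned}
T_0(f,g)&:\quad \lambda_{gf}=\alpha(f,g,u)\cdot(\lambda_g\triangleright f),\\
T_1(f,g)&:\quad g\triangleleft\lambda_f=\alpha(f,u,g)\cdot(\rho_g\triangleright f),\\
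T_2(f,g)&:\quad g\triangleleft\rho_f=\alpha(u,f,g)\cdot\rho_{gf}.
\end{aligned}$$

Suppose each object $y$ has a unit, with arrow $u_y$. For $f:x\to y$ put
$$\mathrm{isIso}(f):\equiv\Big(\sum_g gf=u_x\Big)\times\Big(\sum_{g'}fg'=u_y\Big),\qquad (x\cong y):\equiv\sum_f\mathrm{isIso}(f).$$
A *univalent $n$-category* is an $n$-semicategory with an element of $\prod_y\mathrm{Unit}(y)$ such that the canonical maps $(x=y)\to(x\cong y)$ are equivalences.

For $n=2$ this is the definition in [1], with the identity data grouped by object. For $n\le1$, that paper omits (P) and the $T_j$, and for $n=0$ it also omits $\alpha,\lambda,\rho$. In those cases the omitted components are families of paths in propositions. Their types are contractible, so including them gives an equivalent type.

**From now on all hom-types are 1-types.** In particular, equations between paths of arrows, such as (P) and the $T_j$, are propositions.

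Call an arrow $e:x\to y$ *neutral* if all the maps
$$e\circ-:\mathrm{Hom}(w,x)\to\mathrm{Hom}(w,y),\qquad -\circ e:\mathrm{Hom}(y,z)\to\mathrm{Hom}(x,z)$$
are equivalences. Whiskering by a neutral arrow, on either side, is then an equivalence of path types. Call a semicategory *complete* if it satisfies (C), with $\mathrm{Hom}$ for $A_1$ and this notion of neutrality.

## 3. The pentagon calculation

Fix objects, hom-types and a composition operation. An *$m$-frame* consists of objects $x_0,\dots,x_m$, arrows $x_{ab}:x_a\to x_b$ for $a<b$, and paths
$$x_{abc}:x_{bc}\,x_{ab}=x_{ac}\qquad(a<b<c).$$

Take the pairs $(x_{ac},x_{a,a+1,c})$ with $c\ge a+2$ in order of increasing $c-a$. Each ranges over a singleton. By path induction, it therefore suffices to consider *normal* frames, those in which every $x_{a,a+1,c}$ is $\mathrm{refl}$.

Given also an associator $\alpha$, let $[abcd]$ be the proposition that a tetrahedron in the frame commutes:
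$$[abcd]:\equiv\Big((x_{cd}\triangleleft x_{abc})\cdot x_{acd}=\alpha(x_{ab},x_{bc},x_{cd})\cdot(x_{bcd}\triangleright x_{ab})\cdot x_{abd}\Big).$$

**Lemma 1.** *Consider 4-frames in which $[0124]$ and $[0134]$ hold.*

*(a) The pentagon holds iff, in every such frame, $[0123]$ and $[1234]$ imply $[0234]$.*

*If the pentagon holds, then in every such frame:*

*(b) $[1234]$ and $[0234]$ imply $[0123]$, provided $x_{34}$ is neutral;*

*(c) $[0123]$ and $[0234]$ imply $[1234]$, provided $x_{01}$ is neutral.*

*Proof.* We may assume the frame is normal. It is then given by its consecutive arrows $f,g,h,k$ and four arbitrary paths $p\equiv x_{023}$, $q\equiv x_{134}$, $r\equiv x_{024}$, $s\equiv x_{034}$. After deleting reflexivity paths, the five tetrahedra read
$$\begin{aligned}
[0123]&:\quad p=\alpha(f,g,h),\\
[1234]&:\quad q=\alpha(g,h,k),\\
[0124]&:\quad r=\alpha(f,g,kh),\\
[0134]&:\quad s=\alpha(f,hg,k)\cdot(q\triangleright f),\\
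[0234]&:\quad (k\triangleleft p)\cdot s=\alpha(gf,h,k)\cdot r.
\end{aligned}$$
The hypotheses $[0124]$ and $[0134]$ merely prescribe $r$ and $s$. They turn $[0234]$ into
$$(k\triangleleft p)\cdot\alpha(f,hg,k)\cdot(q\triangleright f)=\alpha(gf,h,k)\cdot\alpha(f,g,kh).\tag{1}$$
For $p=\alpha(f,g,h)$ and $q=\alpha(g,h,k)$ this is (P), which proves (a).

In case (b), comparing (1) with (P) and cancelling gives $k\triangleleft p=k\triangleleft\alpha(f,g,h)$. In case (c) it gives $q\triangleright f=\alpha(g,h,k)\triangleright f$. In each case neutrality lets us remove the whiskering. ∎

## 4. Semi-Segal types are semicategories

We use the standard fact that functional relations are functions.

**Lemma 2.** *Let $F:X\to\mathcal U$. Consider the type of families $R:\prod_a(F(a)\to\mathcal U)$ for which every $\sum_vR(a,v)$ is contractible. Taking first components of the centres is an equivalence from this type to $\prod_aF(a)$. Its inverse sends $\sigma$ to the graph $R(a,v):\equiv(\sigma(a)=v)$.*

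*Proof.* The graph of $\sigma$ has centres $(\sigma(a),\mathrm{refl})$. Conversely, let $R$ have centres $(\sigma(a),c_a)$. Transporting $c_a$ gives maps $(\sigma(a)=v)\to R(a,v)$. These are equivalences because both total spaces over $v$ are contractible. By univalence, $R$ equals the graph of $\sigma$. Contractibility is a proposition, so nothing more needs checking. ∎

**Proposition 3.** *The type of complete semi-Segal $n$-types is equivalent to the type of complete $n$-semicategories.*

*Proof.* Identify $(A_0,A_1)$ with the objects and hom-types. The truncation conditions agree. A boundary is a $\Lambda^k_1$-horn together with one more face. So by Lemma 2, giving $A_k$ with its Segal condition is equivalent to giving a function that supplies the missing face of each $\Lambda^k_1$-horn. We apply this for $k=2,\dots,n+2$ in turn.

*Level 2.* Such a function is a composition operation. The corresponding $A_2$ is the family $x_{12}\,x_{01}=x_{02}$.

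*Level 3.* With this $A_2$, a boundary is a 3-frame, and a horn is a 3-frame without $x_{023}$. By path induction, a function supplying $x_{023}$ is equivalent to its restriction to normal horns. That restriction has type $\prod_{f,g,h}h(gf)=(hg)f$. We obtain an equivalence $E$ from families $A_3$ with the Segal condition to associators.

To identify its inverse, take an associator $\alpha$ and put $A_3:\equiv[0123]$. This family satisfies the Segal condition, because concatenation with $x_{23}\triangleleft x_{012}$ is an equivalence. On a normal horn the solution for $x_{023}$ is $\alpha(f,g,h)$. Thus $\alpha\mapsto[0123]$ is a right inverse of $E$, hence its inverse.

*Level 4.* With this $A_3$, a horn is a 4-frame satisfying $[0123]$, $[1234]$, $[0124]$ and $[0134]$. The missing face is a proof of $[0234]$. The type of functions supplying it is a proposition, equivalent to the pentagon by Lemma 1(a).

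For $n<2$, the semicategory components above level $n+2$ have contractible types, as noted in Section 2.

Finally, the fillers of a $\Lambda^2_0$-horn with $x_{01}\equiv e$ form the type $\sum_g(ge=x_{02})$, a fibre of $-\circ e$. The fillers of a $\Lambda^2_2$-horn with $x_{12}\equiv e$ form the type $\sum_f(ef=x_{02})$, a fibre of $e\circ-$. So the two notions of neutrality agree, and hence so do the two notions of completeness. ∎

## 5. Units

In this section, fix an $n$-semicategory and a neutral arrow $e:x\to y$.

**Lemma 4** (two test cases suffice). *Let $u:y\to y$ come with arbitrary families of paths $\lambda_f:uf=f$ and $\rho_g:gu=g$. Suppose that $T_1(e,g)$ holds for all $g$, and $T_1(f,u)$ holds for all $f$. Then all instances of $T_0$, $T_1$ and $T_2$ hold.*

*Proof.* The arrow $u$ is neutral, since composition with it on either side is homotopic to the identity map.

For composable $f,g,h$, take the normal 3-frame with these consecutive arrows and $x_{023}:\equiv\alpha(f,g,h)$. It satisfies $[0123]$. Suppose its vertex $x_b$ is $y$, where $b$ is 1 or 2. Allow the index $b$ to be repeated by setting
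$$x_{bb}:\equiv u,\qquad x_{abb}:\equiv\lambda_{x_{ab}},\qquad x_{bbc}:\equiv\rho_{x_{bc}}\qquad(a<b<c).$$
Substituting into the definition of $[abcd]$ shows that:

- $[abbc]$ is $T_1(x_{ab},x_{bc})$, after cancelling the final $x_{abc}$ on both sides;
- $[0122]$ is $T_0(f,g)$, since $x_{012}\equiv\mathrm{refl}$;
- $[1123]$ is $T_2(g,h)$, since $x_{123}\equiv\mathrm{refl}$.

The index sequences $0,1,2,2,3$ (for $b=2$) and $0,1,1,2,3$ (for $b=1$) define 4-frames. Renumbering their vertices $0,\dots,4$, their faces are:

| sequence | $[0124]$ | $[0134]$ | $[0123]$ | $[1234]$ | $[0234]$ |
|---|---|---|---|---|---|
| $0,1,2,2,3$ | true | true | $T_0(f,g)$ | $T_1(g,h)$ | $T_1(gf,h)$ |
| $0,1,1,2,3$ | $T_1(f,hg)$ | true | $T_1(f,g)$ | $T_2(g,h)$ | true |

Here "true" marks a copy of the original tetrahedron. Now apply Lemma 1 three times.

1. Part (b), on the first row with $h:\equiv u$, gives every $T_0(f,g)$.
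2. Part (a), on the first row with $g:\equiv e$, then gives every $T_1(ef,h)$. Every arrow into $y$ equals some $ef$, because $e$ is neutral. So $T_1$ always holds.
3. Part (c), on the second row with $f:\equiv e$, gives every $T_2(g,h)$. ∎

**Proposition 5.** *The type $\mathrm{Unit}(y)$ is contractible.*

*Proof.* For $u:y\to y$ and paths $\ell:uf=f$ and $r:gu=g$, write
$$\tau(\ell,r):\equiv\big(g\triangleleft\ell=\alpha(f,u,g)\cdot(r\triangleright f)\big).$$
Thus $T_1(f,g)$ is $\tau(\lambda_f,\rho_g)$. If $f$ is neutral, the right-hand side is an equivalence as a function of $r$, so $\sum_r\tau(\ell,r)$ is contractible. If $g$ is neutral, the left-hand side is an equivalence as a function of $\ell$, so $\sum_\ell\tau(\ell,r)$ is contractible.

Let $V$ be the type of the following data:

1. an arrow $u:y\to y$ with a path $\mu:ue=e$;
2. for each $g$ out of $y$, a path $\rho_g:gu=g$ with $\tau(\mu,\rho_g)$;
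3. for each $f$ into $y$, a path $\lambda_f:uf=f$ with $\tau(\lambda_f,\rho_u)$.

*The type $V$ is contractible*, because each item ranges over a contractible type given the earlier ones. Item 1 is a fibre of the equivalence $-\circ e$. Item 2 is a product of contractible types because $e$ is neutral. So is item 3, because $u$ is neutral: apply two-out-of-three to the homotopies
$$u(ef)=(ue)f=ef,\qquad (gu)e=g(ue)=ge.$$

*The type $\mathrm{Unit}(y)$ is a retract of $V$.* A unit gives an element of $V$ by taking $\mu:\equiv\lambda_e$ and using $T_1$.

Conversely, take an element of $V$. Item 2 gives $\tau(\mu,\rho_u)$ and item 3 gives $\tau(\lambda_e,\rho_u)$. Since $\sum_\ell\tau(\ell,\rho_u)$ is contractible, $\mu=\lambda_e$. Items 2 and 3 now give $T_1(e,g)$ for all $g$ and $T_1(f,u)$ for all $f$. By Lemma 4, $(u,\lambda,\rho)$ is a unit.

The composite $\mathrm{Unit}(y)\to V\to\mathrm{Unit}(y)$ leaves $u,\lambda,\rho$ unchanged, and the remaining components lie in propositions. It is therefore homotopic to the identity. A retract of a contractible type is contractible. ∎

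## 6. Proof of the theorem

**Lemma 6.** *An $n$-semicategory with a unit at every object is univalent iff it is complete.*

*Proof.* If $f$ is neutral, both factors of $\mathrm{isIso}(f)$ are fibres of equivalences, so $\mathrm{isIso}(f)$ is contractible.

Conversely, suppose $gf=u_x$ and $fg'=u_y$. By associativity and the unitors, $f\circ-$ has left inverse $g\circ-$ and right inverse $g'\circ-$. Likewise $-\circ f$ has left inverse $-\circ g'$ and right inverse $-\circ g$. So $f$ is neutral. Hence $\mathrm{isIso}(f)$ is a proposition equivalent to $\mathrm{isNeutral}(f)$.

Completeness therefore says that $\sum_x(x\cong y)$ is contractible for each $y$. Since $\sum_x(x=y)$ is contractible, this holds iff all the maps $(x=y)\to(x\cong y)$ are equivalences. ∎

*Proof of the Theorem.* Let $\mathcal C$ range over $n$-semicategories. Then
$$\begin{aligned}
\{\text{complete semi-Segal }n\text{-types}\}
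&\simeq\sum_{\mathcal C}\mathrm{isComplete}(\mathcal C)\\
&\simeq\sum_{\mathcal C}\ \sum_{\mathbf u:\prod_y\mathrm{Unit}(y)}\mathrm{isComplete}(\mathcal C)\\
&\simeq\sum_{\mathcal C}\ \sum_{\mathbf u:\prod_y\mathrm{Unit}(y)}\mathrm{isUnivalent}(\mathcal C,\mathbf u).
\end{aligned}$$
The first equivalence is Proposition 3. For the second, completeness supplies a neutral arrow into each object, so $\prod_y\mathrm{Unit}(y)$ is contractible by Proposition 5. The third is Lemma 6, as completeness and univalence are both propositions. The last type is the type of univalent $n$-categories. ∎

**Remark.** Two results proved separately in [1] follow at once, with no completeness assumption. The arrow of any unit is neutral, so Proposition 5 shows that $\mathrm{Unit}(y)$ is always a proposition. And Lemma 4 with $e:\equiv u$ is Kelly's observation that $T_1$ implies $T_0$ and $T_2$.
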